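\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Triv}{\operatorname{Triv}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\sd}{\preccurlyeq}
\newcommand{\lab}[1]{\langle #1 \rangle}

\begin{document}

\title{Separable equivalences and the Nakayama functor}
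\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A separable equivalence between two algebras is called symmetric if it is given by a Frobenius bimodule and its dual. We show that separably equivalent algebras need not admit any symmetric separable equivalence. Over every field, one separable equivalence class can contain arbitrarily many connected finite-dimensional algebras, no two of which are symmetrically separably equivalent. The construction uses tubular orbifolds that cover themselves.
  There are also commutative examples. Over an algebraically closed field of odd characteristic, the coordinate ring of every smooth connected affine curve is separably equivalent to the polynomial ring in one variable, and the equivalence can be made symmetric exactly when the canonical class of the curve is torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

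Separable equivalence is a common weakening of Morita equivalence and of stable equivalence of Morita type. Its model is the relation between a block of a finite group and the group algebra of a defect group. It was introduced by Kadison \cite{Kad95} and by Linckelmann \cite{Lin}, and it has been used to compare cohomology, complexity, representation type and representation dimension; see, {\it e.g.}, \cite{BE,Lin,Pea}.

Two versions of the definition are in use. Algebras $A$ and $B$ are {\em separably equivalent} if there are bimodules ${}_AM_B$ and ${}_BN_A$, finitely generated and projective on each side, such that
\begin{equation}
  \label{eq:intro}
  M \otimes_B N \cong A \oplus X
  \quad \text{and} \quad
  N \otimes_A M \cong B \oplus Y
\end{equation}
for some bimodules $X$ and $Y$. They are {\em symmetrically separably equivalent} if $M$ and $N$ can be chosen so that tensoring with $N$ is both left and right adjoint to tensoring with $M$. In this case $M$ is a Frobenius bimodule.

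This paper answers the question of whether the two relations coincide. They do coincide for symmetric algebras. Moreover, Dugas and Mart\'inez-Villa \cite{DM} proved, under mild hypotheses, that the bimodules of a stable equivalence of Morita type between finite-dimensional algebras can be chosen to be adjoint on both sides. The two relations are compared for general rings in \cite{Kad19}. The problem is connected with a question of Caenepeel and Kadison \cite{CK}, who asked whether every biseparable ring extension is Frobenius. G\'omez-Torrecillas, Lobillo, Navarro and S\'anchez-Hern\'andez \cite{GLNS} found a biseparable extension that is not. Such an example is a statement about one bimodule, whereas separating the two relations requires excluding all Frobenius bimodules between two given algebras. To the best of our knowledge, this has not been done before. Our main result is:

\begin{theorem}[{\it cf}. Theorem~\ref{thm:main}]
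  \label{thm:intro-1}
  For every field $k$ and every integer $\ell \ge 2$, there are connected finite-dimensional $k$-algebras $B_1, \dotsc, B_\ell$ such that any two of them are separably equivalent and no two of them are symmetrically separably equivalent.
\end{theorem}

Let us describe the idea. The left and the right dual of a bimodule differ by the Nakayama functors of the two algebras. Accordingly, a Frobenius bimodule respects injective modules as well as projective ones, while the bimodules in \eqref{eq:intro} respect only the projective ones. It follows that
\begin{equation*}
  \mu(A) = \inf \{ \pd Z \mid \text{$Z$ is an injective $A$-module that is not projective} \}
\end{equation*}
is invariant under symmetric separable equivalence.

The difficulty is to change $\mu$ within a separable equivalence class of connected algebras. Write $A \sd B$ if the first isomorphism in \eqref{eq:intro} can be achieved. If $B$ is obtained from $A$ by attaching a new vertex along a projective module, then $A \sd B$, and $\mu$ may drop. To get $B \sd A$, we must fit the larger algebra back into the smaller one.

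For this we use the classical fact that the orbifold lines with weights $(2,4,4)$ and $(3,3,3)$ are cyclic covers of themselves, of degrees $2$ and $3$. It provides a symmetric algebra $U$ with two or three equal arms. We attach algebras $C_i$ to the tips of the arms and denote the result by $U\lab{C_1, C_2}$, say in the case of two arms. Folding the arms onto each other gives
\begin{equation*}
  U\lab{C, 0} \sd U\lab{C, k} \sd U\lab{C, C} \sd U\lab{C, 0}
\end{equation*}
for every non-zero finite-dimensional algebra $C$. Hence these three algebras are separably equivalent. For suitable $C$, the first two have different values of $\mu$.

When the Nakayama functors are invertible, a second obstruction appears. It already occurs for Dedekind domains:

\begin{theorem}[{\it cf}. Theorem~\ref{thm:curves}]
  \label{thm:intro-2}
  Let $\Gamma$ be a smooth connected affine curve over an algebraically closed field $k$ of characteristic $p > 2$. Then the $k$-algebras $k[\Gamma]$ and $k[t]$ are separably equivalent. They are symmetrically separably equivalent if and only if the canonical class of $\Gamma$ is torsion.
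\end{theorem}

The `if' part comes from an averaging argument that applies to finite-dimensional algebras too:

\begin{theorem}[{\it cf}. Theorem~\ref{thm:invertible}]
  \label{thm:intro-3}
  For finite-dimensional self-injective algebras whose Nakayama functors have finite order, the two relations coincide.
\end{theorem}

\subsection*{Organization of the paper}

In Section~\ref{sec:prelim}, we set up notation and state the results on derived equivalences that we quote. In Section~\ref{sec:frobenius}, we prove the invariance of $\mu$ and Theorem~\ref{thm:intro-3}.

Section~\ref{sec:labels} introduces the algebras $U\lab{C_1, \dotsc, C_s}$. We compute $\mu$ for them and examine three operations: enlarging the algebras $C_i$, tilting away from an arm, and folding by a finite group. In Section~\ref{sec:self-similar}, we exhibit an algebra that is recovered from its own folding by tilting. These results are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:intro-1}.

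Section~\ref{sec:curves}, which does not depend on Sections~\ref{sec:labels}--\ref{sec:main}, contains the proof of Theorem~\ref{thm:intro-2}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

Algebras are associative and unital over a field $k$, which acts centrally on bimodules. We write $\otimes = \otimes_k$ and $D = \Hom_k(-, k)$. Modules are finitely generated right modules unless we say otherwise. Paths are composed from left to right, so that modules over a path algebra are representations of the quiver. The notation $X \mid Y$ means that $X$ is isomorphic to a direct summand of $Y$. If a finite group $G$ acts on an algebra $A$, then $A * G$ is the skew group algebra.

A bimodule is {\em biprojective} if it is finitely generated and projective on each side. A biprojective $A$-$B$-bimodule $M$ has two duals
\begin{equation*}
  M^{\vee} = \Hom_B(M, B)
  \quad \text{and} \quad
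  {}^{\vee}\!M = \Hom_{A^{\mathrm{op}}}(M, A),
\end{equation*}
both of which are $B$-$A$-bimodules. The functors $- \otimes_B M^{\vee}$ and $- \otimes_B {}^{\vee}\!M$ are the right and the left adjoint of $- \otimes_A M$, respectively. We call $M$ a {\em Frobenius bimodule} if $M^{\vee} \cong {}^{\vee}\!M$. In this case $M^{\vee}$ is biprojective.

\subsection{Separable equivalence}

\begin{definition}
  We write $A \sd B$ if there are biprojective bimodules ${}_AM_B$ and ${}_BN_A$ such that $A \mid M \otimes_B N$ as $A$-bimodules. If moreover $B \mid N \otimes_A M$ as $B$-bimodules, then $(M, N)$ is a {\em separable equivalence}. It is {\em symmetric} if $M$ is Frobenius and $N \cong M^{\vee}$.
\end{definition}

Tensoring bimodules shows that $\sd$ is transitive. Taking direct sums shows that $A$ and $B$ are separably equivalent if and only if $A \sd B$ and $B \sd A$. A {\em stable equivalence of Morita type} is a separable equivalence for which the bimodules $X$ and $Y$ in \eqref{eq:intro} are projective. Morita equivalences are a special case.

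\begin{lemma}
  \label{lem:division}
  We have $A \sd B$ in each of the following cases.
  \begin{enumerate}
  \item $A$ is a subalgebra of $B$, the $A$-bimodule $B$ is biprojective, and $A \mid B$ as $A$-bimodules.
  \item $A = fBf$ for an idempotent $f \in B$, and the left $A$-module $fB$ and the right $A$-module $Bf$ are finitely generated and projective.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take $(M, N) = (B, B)$ in (1) and $(M, N) = (fB, Bf)$ in (2).
\end{proof}

\subsection{The Nakayama functor}

For a finite-dimensional algebra $A$, we put $\omega_A = DA$. For the coordinate ring $A$ of a smooth connected affine curve, we put $\omega_A = \Omega^1_{A/k}$. In both cases we call $\nu_A = - \otimes_A \omega_A$ the {\em Nakayama functor}. The following relation between the two duals is well known. For its categorical form in the finite-dimensional case, see \cite[Theorem 3.18]{FSS}.

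\begin{lemma}
  \label{lem:duals}
  Let $A$ and $B$ be both finite-dimensional, or both coordinate rings of smooth connected affine curves. For every biprojective $A$-$B$-bimodule $M$, there is an isomorphism of bimodules
  \begin{equation*}
    \omega_B \otimes_B M^{\vee} \cong {}^{\vee}\!M \otimes_A \omega_A.
  \end{equation*}
\end{lemma}
\begin{proof}
  The two sides are $\Hom_B(M, \omega_B)$ and $\Hom_{A^{\mathrm{op}}}(M, \omega_A)$. In the first case, both are isomorphic to $DM$. In the second case, $M$ is a coherent sheaf on the product of the two curves, and its support is finite over each factor. Grothendieck duality for the two projections \cite[Chapter III]{Har} identifies both sides with $\Ext^1_{A \otimes B}(M, \omega_A \otimes \omega_B)$.
\end{proof}

\subsection{Derived equivalences}

Let $A$ be a finite-dimensional algebra. A {\em tilting complex} over $A$ is a bounded complex $Q$ of projective modules such that $\Hom(Q, Q[i]) = 0$ for $i \ne 0$ and the thick subcategory generated by $Q$ contains $A$. Morphisms are taken in the derived category. By \cite{Ric1}, there is then a triangle equivalence $F_Q : \Db(A) \to \Db(\End(Q))$ that agrees with $\Hom(Q, -)$ on $\add Q$.

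We write $\Triv(\Lambda) = \Lambda \ltimes D\Lambda$ for the trivial extension of a finite-dimensional algebra $\Lambda$. It is a symmetric algebra, with symmetrizing form $(b, \varphi) \mapsto \varphi(1)$.

\begin{theorem}[Rickard {\cite[Theorem 3.1 and its proof]{Ric2}}]
  \label{thm:rickard}
  If $Q$ is a tilting complex over $\Lambda$, then $Q \otimes_{\Lambda} \Triv(\Lambda)$ is a tilting complex over $\Triv(\Lambda)$. The natural map from $\End(Q)$ to its endomorphism algebra extends to an isomorphism
  \begin{equation*}
    \Triv(\End(Q)) \cong \End(Q \otimes_{\Lambda} \Triv(\Lambda)).
  \end{equation*}
\end{theorem}

\begin{theorem}[Hu and Xi {\cite[Lemma 2.1 and Theorem 5.3]{HX}}]
  \label{thm:hu-xi}
  Let $Q$ be a minimal tilting complex over $A$ concentrated in degrees $\le 0$, and put $A' = \End(Q)$. Then the minimal complex $Q'$ of projective $A'$-modules representing $F_Q(A)$ is concentrated in degrees $\ge 0$. Put $P = \bigoplus_{i < 0} Q^i$ and $P' = \bigoplus_{i > 0} Q'^{\,i}$. If
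  \begin{equation*}
    \add P = \add \nu_A P
    \quad \text{and} \quad
    \add P' = \add \nu_{A'} P',
  \end{equation*}
  then there is a stable equivalence of Morita type between $A$ and $A'$.
\end{theorem}

\section{Frobenius bimodules and the Nakayama functor}
\label{sec:frobenius}

\subsection{A numerical invariant}

For a finite-dimensional algebra $A$, we define
\begin{align*}
  \mu(A) & = \inf \{ \pd Z \mid \text{$Z$ is injective and not projective} \}, \\
  \delta(A) & = \inf \{ \pd Z \mid \text{$Z$ is injective and not zero} \},
\end{align*}
where $Z$ runs over $A$-modules and $\inf \emptyset = \infty$.

\begin{lemma}
  \label{lem:mu-invariant}
  If finite-dimensional algebras $A$ and $B$ are symmetrically separably equivalent, then $\mu(A) = \mu(B)$.
\end{lemma}
\begin{proof}
  Let $(M, N)$ be a symmetric separable equivalence. The functors $F = - \otimes_A M$ and $F' = - \otimes_B N$ are exact and preserve projective modules. Since $F$ is right adjoint to the exact functor $F'$, it preserves injective modules as well.

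  Let $Z$ be an injective $A$-module that is not projective. Then $F(Z)$ is injective and $\pd F(Z) \le \pd Z$. It is not projective, because $Z \mid F'F(Z)$. Hence $\mu(B) \le \mu(A)$, and the opposite inequality follows by symmetry.
\end{proof}

This proof does not use that $k$ acts centrally on $M$ and $N$. Thus the lemma also holds for symmetric separable equivalences of the underlying rings.

\subsection{The invertible case}

The bimodule $\omega_A$ is invertible if $A$ is a finite-dimensional self-injective algebra or the coordinate ring of a smooth connected affine curve.

\begin{theorem}
  \label{thm:invertible}
  Let $A$ and $B$ be as in Lemma~\ref{lem:duals}, and assume that $\omega_A$ and $\omega_B$ are invertible.
  \begin{enumerate}
  \item A biprojective $A$-$B$-bimodule $M$ is Frobenius if and only if $\omega_A \otimes_A M \cong M \otimes_B \omega_B$.
  \item Suppose that $\omega_A$ and $\omega_B$ have finite order. If $A$ and $B$ are separably equivalent, then they are symmetrically separably equivalent.
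  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Put $\sigma(M) = \omega_A \otimes_A M \otimes_B \omega_B^{-1}$. By Lemma~\ref{lem:duals},
  \begin{equation*}
    {}^{\vee}\!M \cong \omega_B \otimes_B M^{\vee} \otimes_A \omega_A^{-1} \cong \sigma(M)^{\vee}.
  \end{equation*}
  The functor $(-)^{\vee}$ is fully faithful on biprojective bimodules. Hence $M$ is Frobenius if and only if $\sigma(M) \cong M$.

  (2) Let $(M, N)$ be a separable equivalence. A split epimorphism $\pi : M \otimes_B N \to A$ factors through the evaluation map $M \otimes_B {}^{\vee}\!M \to A$, by means of the bimodule map $N \to {}^{\vee}\!M$, $n \mapsto \pi(- \otimes n)$. So the evaluation map splits and $A \mid M \otimes_B {}^{\vee}\!M$. In the same way, $B \mid M^{\vee} \otimes_A M$.

  Choose $s \ge 1$ with $\sigma^s(M) \cong M$, and put $M' = \bigoplus_{j=0}^{s-1} \sigma^j(M)$. This bimodule is Frobenius by (1). Its dual $N'$ has both ${}^{\vee}\!M$ and $M^{\vee}$ as direct summands. Therefore $(M', N')$ is a symmetric separable equivalence.
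\end{proof}

\section{Algebras with labelled arms}
\label{sec:labels}

In Sections~\ref{sec:labels}--\ref{sec:main}, the algebras $H$, $K$, $C$ and their variants are finite-dimensional.

\subsection{Arms and labels}

Fix an integer $m \ge 2$. Let $H$ be an algebra, and let $R_1, \dotsc, R_s$ be $H$-modules. We define the algebra $\Lambda = H[R_1, \dotsc, R_s]$ on the vector space
\begin{equation*}
  H \oplus \bigoplus_{i=1}^s \Big( R_i \oplus \bigoplus_{j=1}^m k e_{i,j} \oplus \bigoplus_{j=2}^m k \gamma_{i,j} \Big)
\end{equation*}
as follows. The elements $1_H$ and $e_{i,j}$ are orthogonal idempotents with sum $1$, and
\begin{equation*}
  1_H \Lambda 1_H = H, \quad
  e_{i,1} \Lambda 1_H = R_i, \quad
  e_{i,j} \Lambda e_{i,j-1} = k \gamma_{i,j}.
\end{equation*}
The product $R_i \times H \to R_i$ is the given action, while $\gamma_{i,j+1} \gamma_{i,j} = 0$ and $\gamma_{i,2} R_i = 0$. We say that $\Lambda$ is obtained by attaching {\em arms} of length $m$ to $H$, and we call $v_i = e_{i,m}$ the {\em tip} of the $i$-th arm. Arms can be attached one at a time:
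\begin{equation}
  \label{eq:one-at-a-time}
  H[R_1, \dotsc, R_s] = (H[R_2, \dotsc, R_s])[R_1].
\end{equation}

Put $U = \Triv(\Lambda)$. Since $m \ge 2$, both $v_i \Lambda 1_H$ and $1_H \Lambda v_i$ vanish. Hence
\begin{equation}
  \label{eq:buffer}
  v_i U 1_H = 0.
\end{equation}

\begin{definition}
  For algebras $C_1, \dotsc, C_s$, which are allowed to be zero, we put
  \begin{equation*}
    U\lab{C_1, \dotsc, C_s} =
    \begin{pmatrix}
      \prod_i C_i & \bigoplus_i C_i \otimes v_i U \\
      0 & U
    \end{pmatrix}.
  \end{equation*}
  We call $C_i$ the {\em label} of the $i$-th arm and denote its unit by $\varepsilon_i$.
\end{definition}

For $B = U\lab{C_1, \dotsc, C_s}$, we have
\begin{equation}
  \label{eq:rows}
  1_U B = U, \quad
  B \varepsilon_i = C_i, \quad
  \varepsilon_i B = C_i \oplus (C_i \otimes v_i U).
\end{equation}
The algebras $U$ and $C_i$ are quotients of $B$, and we regard their modules as $B$-modules. By \eqref{eq:rows}, projective $U$-modules are projective over $B$, and injective $C_i$-modules are injective over $B$. Also, $\varepsilon_i B$ is a two-sided ideal of $B$ that is free as a left $C_i$-module.

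\begin{lemma}
  \label{lem:mu-formula}
  $\mu(U\lab{C_1, \dotsc, C_s}) = \max \{ 1, \min_i \delta(C_i) \}$.
\end{lemma}
\begin{proof}
  Write $B$ for the algebra and $d = \min_i \delta(C_i)$. Let $Z$ be an injective $B$-module that is not projective, so that $\pd Z \ge 1$. Suppose that $Z \varepsilon_i = 0$ for all $i$. Then $Z$ is an injective $U$-module. Since $U$ is symmetric, $Z$ is projective over $U$ and hence over $B$, a contradiction. Thus $Z \varepsilon_i \ne 0$ for some $i$.

  The $C_i$-module $Z \varepsilon_i$ is injective, because $(DB) \varepsilon_i = D(\varepsilon_i B)$ is a direct sum of copies of $DC_i$. The functor $(-) \varepsilon_i$ is exact, and it preserves projective modules by \eqref{eq:rows}. Hence $\pd Z \ge \pd_{C_i} Z \varepsilon_i \ge d$. This proves $\mu(B) \ge \max\{1, d\}$.

  Now assume $d < \infty$, and choose $i$ and a non-zero injective $C_i$-module $X$ of projective dimension $d$. As a $B$-module, $X$ is injective. It is not projective, since $X 1_U = 0$, whereas $P 1_U \ne 0$ for every non-zero projective $B$-module $P$. There is an exact sequence
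  \begin{equation*}
    0 \to X \otimes v_i U \to X \otimes_{C_i} \varepsilon_i B \to X \to 0.
  \end{equation*}
  The first term is projective. The second has projective dimension at most $d$, since $\varepsilon_i B$ is free over $C_i$ on the left. Hence $\pd_B X \le \max\{1, d\}$.
\end{proof}

\subsection{Enlarging the labels}

\begin{lemma}
  \label{lem:enlarge}
  For algebras $C_1, \dotsc, C_s$ and non-zero algebras $C'_1, \dotsc, C'_s$, we have
  \begin{equation*}
    U\lab{C_1, 0, \dotsc, 0} \sd U\lab{C_1, \dotsc, C_s} \sd U\lab{C_1 \otimes C'_1, \dotsc, C_s \otimes C'_s}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Denote the three algebras by $A$, $B$ and $B'$. For $f = \varepsilon_1 + 1_U \in B$, we have $fB = fBf = A$ and
  \begin{equation*}
    Bf = A \oplus \bigoplus_{i \ge 2} C_i \otimes v_i A
  \end{equation*}
  as right $A$-modules. So $A \sd B$ by Lemma~\ref{lem:division}~(2).

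  Next, choose vector space decompositions $C'_i = k1 \oplus W_i$. Then $B$ is a subalgebra of $B'$, and
  \begin{equation*}
    B' \cong B \oplus \bigoplus_i W_i \otimes \varepsilon_i B
  \end{equation*}
  as $B$-bimodules. The ideal $\varepsilon_i B$ is projective as a right module. As a left module, it is a direct sum of copies of $C_i = B \varepsilon_i$, and so it is again projective. Thus $B \sd B'$ by Lemma~\ref{lem:division}~(1).
\end{proof}

\subsection{Tilting away from an arm}

The first step in the next proof is the argument of Barot and Lenzing \cite{BL} for one-point extensions.

\begin{lemma}
  \label{lem:tilt}
  Let $R$ be an $H$-module, and let $Q$ be a tilting complex over $H$, concentrated in degrees $\le 0$, such that $\Hom(Q, R[i]) = 0$ for $i \ne 0$. Put $H' = \End(Q)$ and $R' = \Hom(Q, R)$. Then, for every algebra $C$, there is a stable equivalence of Morita type between
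  \begin{equation*}
    A = \Triv(H[R])\lab{C}
    \quad \text{and} \quad
    A' = \Triv(H'[R'])\lab{C}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Put $\Lambda = H[R]$, $U = \Triv(\Lambda)$ and $U' = \Triv(H'[R'])$. We denote the idempotents of the arm by $e_1, \dotsc, e_m = v$ in both $U$ and $U'$. We extend $Q$ to a tilting complex over $A$ in three steps.

  First, projective $H$-modules are projective over $\Lambda$. For all $i$, we have
  \begin{equation*}
    \Hom(e_j \Lambda, Q[i]) = 0,
    \qquad
    \Hom(Q, e_j \Lambda[i]) =
    \begin{cases}
      \Hom(Q, R[i]) & (j = 1), \\
      0 & (j \ge 2).
    \end{cases}
  \end{equation*}
  Hence $Q_1 = Q \oplus \bigoplus_j e_j \Lambda$ is a tilting complex over $\Lambda$ with endomorphism algebra $H'[R']$.

  Second, by Theorem~\ref{thm:rickard}, $Q_2 = Q_1 \otimes_{\Lambda} U$ is a tilting complex over $U$ with endomorphism algebra $U'$. Its summands $Q \otimes_{\Lambda} U$ and $e_j U$ correspond to the idempotents $1_{H'}$ and $e_j$ of $U'$.

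  Third, let $\varepsilon$ be the unit of $C$, and view $Q_2$ as a complex of projective $A$-modules. By \eqref{eq:rows},
  \begin{equation*}
    \Hom(\varepsilon A, Q_2[i]) = 0,
    \qquad
    \Hom(Q_2, \varepsilon A[i]) = C \otimes \Hom(Q_2, vU[i]).
  \end{equation*}
  The last space is $C \otimes vU'$ for $i = 0$ and is zero otherwise. Hence $Q_3 = Q_2 \oplus \varepsilon A$ is a tilting complex over $A$ with endomorphism algebra $A'$. It is concentrated in degrees $\le 0$.

  It remains to check the hypothesis of Theorem~\ref{thm:hu-xi}. Let $e$ be a primitive idempotent of $H$. We have $eA = eU$, and \eqref{eq:buffer} gives $Ae = Ue$. As $U$ is symmetric,
  \begin{equation*}
    \nu_A(eA) \cong D(Ae) = D(Ue) \cong eU = eA.
  \end{equation*}
  So $\nu_A$ fixes every object of $\add(1_H A)$ up to isomorphism. For the same reason, $\nu_{A'}$ fixes every object of $\add(1_{H'} A')$.

  The terms of $Q_3$ in negative degrees lie in $\add(1_H A)$. The equivalence $F_{Q_3}$ sends $\varepsilon A$ and the modules $e_j A$ to projective modules. Finally, $1_H A$ lies in the thick subcategory generated by $Q \otimes_{\Lambda} U$, so $F_{Q_3}(1_H A)$ is represented by a bounded complex with terms in $\add(1_{H'} A')$. Passing to minimal complexes only removes direct summands from the terms. Therefore Theorem~\ref{thm:hu-xi} applies.
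\end{proof}

\subsection{Folding}

Let a finite group $G$ act on an algebra $K$, and let $R$ be a $K$-module. For $g \in G$, let $R^g = \{ r^g \mid r \in R \}$ be a copy of $R$ with the action $r^g \cdot b = (r \cdot g^{-1}(b))^g$.

\begin{lemma}
  \label{lem:fold}
  Put $\widetilde{K} = K * G$ and $\widetilde{R} = R \otimes_K \widetilde{K}$. For every algebra $C$, we have
  \begin{equation*}
    \Triv\big(K[(R^g)_{g \in G}]\big)\lab{C, \dotsc, C}
    \sd \Triv\big(\widetilde{K}[\widetilde{R}]\big)\lab{C}.
  \end{equation*}
\end{lemma}
\begin{proof}
  Put $\Lambda = K[(R^g)_{g \in G}]$, $U = \Triv(\Lambda)$ and $B = U\lab{C, \dotsc, C}$. The action of $G$ extends to $\Lambda$ by $h(r^g) = r^{hg}$, $h(e_{g,j}) = e_{hg,j}$ and $h(\gamma_{g,j}) = \gamma_{hg,j}$. It then extends to $U$, and to $B$ by permuting the labels. By Lemma~\ref{lem:division}~(1), we have $B \sd B * G$. We show that $B * G$ is Morita equivalent to $\Triv(\widetilde{K}[\widetilde{R}])\lab{C}$.

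  Let $v$ be the tip and $\varepsilon$ the unit of the label of the arm indexed by $1 \in G$, and put $f = 1_K + \sum_j e_{1,j}$. Since $e_{g,i} \Lambda e_{h,j} = 0$ for $g \ne h$, and since $e_{1,1} (\Lambda * G) 1_K = R \otimes kG = \widetilde{R}$, we have
  \begin{equation*}
    f (\Lambda * G) f = \widetilde{K}[\widetilde{R}].
  \end{equation*}

  The symmetrizing form $\tau$ of $U$ is $G$-invariant, so $\sum_g u_g g \mapsto \tau(u_1)$ is a symmetrizing form on $U * G$. It pairs the subalgebra $\Lambda * G$ perfectly with the complementary square-zero ideal $D\Lambda \otimes kG$. Hence $U * G \cong \Triv(\Lambda * G)$ by an isomorphism that is the identity on $\Lambda * G$. It follows that
  \begin{equation*}
    \widetilde{U} := f (U * G) f \cong \Triv\big(\widetilde{K}[\widetilde{R}]\big).
  \end{equation*}

  In $B * G$, we have
  \begin{equation*}
    \varepsilon (B * G) \varepsilon = C, \quad
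    \varepsilon (B * G) f = C \otimes v \widetilde{U}, \quad
    f (B * G) \varepsilon = 0, \quad
    f (B * G) f = \widetilde{U}.
  \end{equation*}
  So the corner algebra of $B * G$ at $\varepsilon + f$ is $\widetilde{U}\lab{C}$. The idempotent $\varepsilon + f$ generates the unit ideal, because conjugation by $G$ permutes the arms and their labels transitively. This gives the required Morita equivalence.
\end{proof}

\section{A self-similar algebra}
\label{sec:self-similar}

\subsection{The algebra}

Let $(n, a)$ be $(2, 2)$ or $(3, 1)$, and assume that $k$ contains a primitive $n$-th root of unity $\zeta$. Put $r = na$. From now on, arms have length $m = r - 1$. Thus
\begin{equation*}
  (n, a, r, m) = (2, 2, 4, 3) \quad \text{or} \quad (3, 1, 3, 2).
\end{equation*}
The second case is needed only to cover characteristic $2$.

Let $K$ be the path algebra of the quiver with vertices $0, \dotsc, a$ and arrows
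\begin{equation*}
  \alpha_i : i - 1 \to i \quad (1 \le i \le a),
  \qquad \beta : 0 \to a.
\end{equation*}
For $\lambda \in k$, let $R_{\lambda}$ be the representation with $k$ at every vertex, $\alpha_i = 1$ and $\beta = \lambda$. If $a = 1$, then $K$ is the Kronecker algebra, and we also define $R_{\infty}$ by $\alpha_1 = 0$ and $\beta = 1$. We put
\begin{equation}
  \label{eq:Lambda}
  \Lambda = K[R_1, R_{\zeta}, \dotsc, R_{\zeta^{n-1}}].
\end{equation}

\begin{lemma}
  \label{lem:normalize}
  For every $\lambda \in k^{\times}$, the algebra $\Lambda$ is isomorphic to $K[R_{\lambda}, R_0]$ if $n = 2$, and to $K[R_{\lambda}, R_0, R_{\infty}]$ if $n = 3$. The isomorphism matches the arms in the given order.
\end{lemma}
\begin{proof}
  If $n = 2$, the automorphisms $\beta \mapsto c_1 \beta + c_2 \alpha_1 \alpha_2$ $(c_1 \ne 0)$ of $K$ act $2$-transitively on the modules $R_{\lambda}$, $\lambda \in k$. If $n = 3$, the group $\mathrm{GL}_2(k)$ acts on $K$, and it acts $3$-transitively on the isomorphism classes of the modules $R_{\lambda}$, $\lambda \in k \cup \{\infty\}$.
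\end{proof}

Let a generator of the cyclic group $G$ of order $n$ act on $K$ by $\beta \mapsto \zeta \beta$, fixing the vertices and the arrows $\alpha_i$. The twists $(R_1)^g$ are exactly the modules that appear in \eqref{eq:Lambda}.

The primitive idempotents of $kG$ commute with the arrows $\alpha_i$, and moving them past $\beta$ permutes them cyclically. Hence $\widetilde{K} = K * G$ is the path algebra of the connected $n$-fold cover $\Delta$ of the quiver of $K$. The quiver $\Delta$ is a cycle in which the pattern `$a$ arrows forward, one arrow backward' is repeated $n$ times. It is isomorphic to its opposite. The representation $\widetilde{R} = R_1 \otimes_K \widetilde{K}$ is one-dimensional at every vertex of $\Delta$, and all arrows act bijectively.

The goal of this section is the following theorem. It is an algebraic form of the self-covering of the orbifold lines with weights $(2,4,4)$ and $(3,3,3)$. These coverings are Latt\`es maps \cite{Mil}; for group actions on tubular weighted projective lines, see \cite{CCZ}.

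\begin{theorem}
  \label{thm:self-similar}
  There is a tilting complex $Q$ over $\widetilde{K}$, concentrated in degrees $\le 0$, such that $\Hom(Q, \widetilde{R}[i]) = 0$ for $i \ne 0$ and
  \begin{equation*}
    \End(Q)\big[\Hom(Q, \widetilde{R})\big] \cong \Lambda.
  \end{equation*}
  The isomorphism takes the attached arm to the first arm of $\Lambda$.
\end{theorem}

\subsection{A weighted projective line}

We construct $Q$ by comparing two tilting objects on the weighted projective line with weights $(r, n)$. Let $\bL$ be the abelian group generated by $x$ and $y$ with the relation $rx = ny$. Put $c = rx$ and $w = -x - y$. We grade $S = k[X, Y]$ by $\deg X = x$ and $\deg Y = y$. Let $\cH$ be the quotient of the category of finitely generated $\bL$-graded $S$-modules by the finite-dimensional ones. We write $\cO$, $E$, $E'$ and $E_{\lambda}$ $(\lambda \in k^{\times})$ for the images in $\cH$ of
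\begin{equation*}
  S, \quad S/(X), \quad S/(Y) \quad \text{and} \quad S/(X^r - \lambda Y^n).
\end{equation*}
We use the following standard facts \cite{GL}. For two weights they are valid over any field.
\begin{itemize}
\item[(H1)] The category $\cH$ is hereditary, and the objects $\cO(u)$, $u \in \bL$, generate $\Db(\cH)$. We have $\Hom(\cO(u), \cO(u')) = S_{u' - u}$ and
  \begin{equation*}
    \Ext^1(V, V') \cong D\Hom(V', V(w)) \qquad (V, V' \in \cH).
  \end{equation*}
\item[(H2)] The objects $E(u)$ for $u \in \bL/\bZ y$, $E'(u)$ for $u \in \bL/\bZ x$, and $E_{\lambda}$ are well defined, simple and pairwise non-isomorphic. They have no non-zero maps to any $\cO(u')$. Moreover, $E_{\lambda}(u) \cong E_{\lambda}$ for all $u$.
\item[(H3)] The space $\Hom(\cO(u), E)$ is one-dimensional for $u \in \bZ y$ and is zero otherwise, and $Y$ induces bijections between these spaces. The same holds for $E'$, with $x$ and $X$ in place of $y$ and $Y$. All the spaces $\Hom(\cO(u), E_{\lambda})$ are one-dimensional, and $X$ and $Y$ induce bijections between them that satisfy $X^r = \lambda Y^n$.
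\end{itemize}
The groups $\bL/\bZ y$ and $\bL/\bZ x$ are cyclic of orders $r$ and $n$, and each is generated by $w$. By (H1) and (H2), $\Ext^1(\cO(u), -)$ vanishes on the simple objects above. We will also use the exact sequences
\begin{equation}
  \label{eq:sequences}
  \begin{gathered}
    0 \to \cO(u - x) \xrightarrow{X} \cO(u) \to E(u) \to 0, \\
    0 \to \cO(u - y) \xrightarrow{Y} \cO(u) \to E'(u) \to 0.
  \end{gathered}
\end{equation}
They show that a thick subcategory containing $\cO$ and all twists of $E$ and $E'$ is the whole of $\Db(\cH)$.

\begin{lemma}
  \label{lem:first-tilting}
  There is a tilting object $T_1 \in \cH$, which is a direct sum of objects $\cO(u)$, such that $\End(T_1) \cong \widetilde{K}$ and $\Hom(T_1, E_{\lambda}) \cong \widetilde{R}$ for some $\lambda \in k^{\times}$.
\end{lemma}
\begin{proof}
  Identify $\bL$ with $\bZ^2/\bZ(r, -n)$. Let $\Sigma \subset \bZ^2$ be the vertex set of the infinite staircase through the origin that alternates $a$ steps $(1, 0)$ with one step $(0, -1)$. It is invariant under translation by $(r, -n)$. Let $T_1$ be the direct sum of the objects $\cO(u)$, where $u$ runs over the image of $\Sigma$ in $\bL$.

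  No difference of two points of $\Sigma$ has both coordinates positive. By (H1), this gives $\Ext^1(T_1, T_1) = 0$. It also shows that the monomials that give maps between summands of $T_1$ are the powers of $X$ and the powers of $Y$ along straight segments of the staircase. Hence $\End(T_1)$ is the path algebra of $\Delta$.

  The sequences \eqref{eq:sequences} for the $r$ horizontal steps in a period give all twists of $E$. Those for the $n$ vertical steps give all twists of $E'$. So $T_1$ generates $\Db(\cH)$.

  A representation of $\Delta$ by one-dimensional spaces and bijections is determined by its monodromy around the cycle. By (H3), $\Hom(T_1, E_{\lambda})$ is such a representation, and its monodromy is $\lambda$ for a suitable orientation of the cycle. The last assertion follows.
\end{proof}

For the second tilting object, we put $P_j = E((j-1)w)[j-1]$ and $P'_j = E'((j-1)w)[j-1]$, and we define
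\begin{alignat*}{3}
  L & = \cO \oplus \cO(y) \oplus \cO(c), \quad
  & T_2 & = L \oplus P_1 \oplus P_2 \oplus P_3
  & \quad & (n = 2), \\
  L & = \cO \oplus \cO(c),
  & T_2 & = L \oplus P_1 \oplus P_2 \oplus P'_1 \oplus P'_2
  & & (n = 3).
\end{alignat*}

\begin{lemma}
  \label{lem:second-tilting}
  The object $T_2$ is a tilting object of $\Db(\cH)$. Its endomorphism algebra is $K[R_0]$ if $n = 2$, and $K[R_0, R_{\infty}]$ if $n = 3$. For $\lambda \in k^{\times}$, we have $\Hom(T_2, E_{\lambda}) \cong R_{\lambda}$ and $\Hom(T_2, E_{\lambda}[i]) = 0$ for $i \ne 0$.
\end{lemma}
\begin{proof}
  The space $S_c$ has basis $X^r$, $Y^n$, and $S_y = kY$. Hence $\End(L) \cong K$, where $\beta$ corresponds to $X^r$ and $\alpha_1 \dotsm \alpha_a$ corresponds to $Y^n$. There is no monomial of degree $c + w$, and hence none of degree $c + w - jy$ with $j \ge 0$. So $\Ext^1(L, L) = 0$ by (H1). By (H3), we have $\Hom(L, E) \cong R_0$ and $\Hom(L, E_{\lambda}) \cong R_{\lambda}$, and also $\Hom(L, E') \cong R_{\infty}$ if $n = 3$.

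  Every summand $\cO(u)$ of $L$ has $u \in \bZ y$. Thus $\Hom(L, E(jw)) = 0$ for $1 \le j \le m$. By (H1), it follows that $\Ext^1(E((j-1)w), L) = 0$ for $1 \le j \le m$. Therefore, in either direction and in any degree, the only non-zero morphisms between $L$ and $P_1, \dotsc, P_m$ are those in $\Hom(L, P_1) \cong R_0$.

  By (H1) and (H2), the space $\Ext^1(E(iw), E(jw))$ is one-dimensional if $j \equiv i + 1 \pmod{r}$, and is zero otherwise. Since $m = r - 1$, the morphisms of all degrees among $P_1, \dotsc, P_m$ are spanned by the identities and by one morphism $P_{j-1} \to P_j$ of degree zero for each $j \ge 2$. If $n = 3$, the same arguments apply to $P'_1$ and $P'_2$, because $c \in \bZ x$. Again by (H1) and (H2), there are no morphisms of any degree between the three families $\{E(u)\}$, $\{E'(u)\}$ and $\{E_{\lambda}\}$. This proves the vanishing assertions and identifies $\End(T_2)$ and $\Hom(T_2, E_{\lambda})$.

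  It remains to show that $T_2$ generates $\Db(\cH)$. The cokernel of $X^r : \cO \to \cO(c)$ has each of the $r$ twists of $E$ exactly once as a composition factor. The thick subcategory generated by $T_2$ contains this cokernel and $r - 1$ of the twists, so it contains all of them. If $n = 3$, the same holds for $E'$. If $n = 2$, the two twists of $E'$ are the cokernels of $\cO \to \cO(y)$ and $\cO(y) \to \cO(c)$. In both cases the criterion after \eqref{eq:sequences} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self-similar}]
  By Lemma~\ref{lem:first-tilting}, $\Phi = \mathbf{R}\!\Hom(T_1, -)$ is a triangle equivalence from $\Db(\cH)$ to $\Db(\widetilde{K})$, and $\Phi(E_{\lambda}) \cong \widetilde{R}$ for some $\lambda \in k^{\times}$. By (H1), we can choose an integer $t$ so large that $\Ext^1(T_1, L(tc)) = 0$. Then $\Phi(T_2(tc))$ has cohomology only in degrees $\le 0$. So it is represented by a tilting complex $Q$ concentrated in degrees $\le 0$.

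  Twisting by $tc$ is an autoequivalence that fixes $E_{\lambda}$. By Lemma~\ref{lem:second-tilting}, we therefore have $\Hom(Q, \widetilde{R}[i]) = 0$ for $i \ne 0$. By the same lemma and \eqref{eq:one-at-a-time}, the algebra $\End(Q)[\Hom(Q, \widetilde{R})]$ is $K[R_{\lambda}, R_0]$ if $n = 2$, and $K[R_{\lambda}, R_0, R_{\infty}]$ if $n = 3$. Now apply Lemma~\ref{lem:normalize}.
\end{proof}

\section{Applications to finite-dimensional algebras}
\label{sec:main}

\subsection{Absorbing labels}

We keep the assumptions of Section~\ref{sec:self-similar} and put $U = \Triv(\Lambda)$, where $\Lambda$ is the algebra \eqref{eq:Lambda} with $n$ arms.

\begin{theorem}
  \label{thm:absorb}
  Let $C'$ and $C''$ be non-zero algebras, and put $C = C' \otimes C''$. Then $U\lab{C, C', \dotsc, C'}$ is separably equivalent to $U\lab{C, 0, \dotsc, 0}$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:enlarge} and~\ref{lem:fold}, we have
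  \begin{equation*}
    U\lab{C, 0, \dotsc, 0}
    \sd U\lab{C, C', \dotsc, C'}
    \sd U\lab{C, C, \dotsc, C}
    \sd \Triv\big(\widetilde{K}[\widetilde{R}]\big)\lab{C}.
  \end{equation*}
  Apply Lemma~\ref{lem:tilt} to the tilting complex of Theorem~\ref{thm:self-similar}. It gives a stable equivalence of Morita type between the last algebra in this chain and the first one. Hence all four algebras are separably equivalent.
\end{proof}

\subsection{The main theorem}

Let $C_d$ be the $d$-th tensor power of the Kronecker algebra. Both indecomposable injective modules over the Kronecker algebra have projective dimension one. Every indecomposable injective $C_d$-module is a tensor product of $d$ such modules, and the tensor product of their minimal projective resolutions is minimal. Hence
\begin{equation}
  \label{eq:delta}
  \delta(C_d) = d.
\end{equation}

\begin{theorem}
  \label{thm:main}
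  Let $k$ be any field, and let $\ell \ge 2$. There are pairwise separably equivalent connected finite-dimensional $k$-algebras $B_1, \dotsc, B_\ell$ with $\mu(B_d) = d$. No two of them are symmetrically separably equivalent, even as rings.
\end{theorem}
\begin{proof}
  If $k$ has characteristic different from $2$, we take $(n, a) = (2, 2)$. Otherwise we take $(n, a) = (3, 1)$ and replace $k$ by a finite extension containing a primitive cube root of unity. This is harmless, because algebras and bimodules over the extension are also algebras and bimodules over $k$. Put
  \begin{equation*}
    B_d = U\lab{C_\ell, C_d, \dotsc, C_d} \qquad (1 \le d \le \ell).
  \end{equation*}
  The algebra $U$ and the labels are connected, and each label is attached to $U$ by a non-zero bimodule. So $B_d$ is connected.

  Since $C_\ell = C_d \otimes C_{\ell - d}$, Theorem~\ref{thm:absorb} shows that every $B_d$ is separably equivalent to $U\lab{C_\ell, 0, \dotsc, 0}$. Lemma~\ref{lem:mu-formula} and \eqref{eq:delta} give $\mu(B_d) = d$. The last assertion follows from Lemma~\ref{lem:mu-invariant} and the comment after it.
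\end{proof}

\subsection{An example}

\begin{example}
  Assume that $k$ has characteristic different from $2$, and take $n = 2$. Then $K$, $\Lambda$ and $U$ have dimensions $7$, $23$ and $46$, and $\dim v_i U = 3$. Let $C = k[s, t]/(s, t)^2$. This local algebra is not self-injective, so $\delta(C) = \infty$. The algebras
  \begin{equation*}
    A = U\lab{C, 0} \quad \text{and} \quad B = U\lab{C, k}
  \end{equation*}
  have dimensions $58$ and $62$, and $B$ is the one-point extension of $A$ by the projective module $v_2 A$. They are separably equivalent by Theorem~\ref{thm:absorb}. By Lemma~\ref{lem:mu-formula}, we have $\mu(A) = \infty$ and $\mu(B) = 1$.
\end{example}

\begin{remark}
  The algebras of Theorem~\ref{thm:main} are not self-injective. We do not know whether the two relations differ for connected finite-dimensional self-injective algebras. By Theorem~\ref{thm:invertible}, an example would need a Nakayama functor of infinite order.
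\end{remark}

\section{Affine curves}
\label{sec:curves}

In this section, $k$ is algebraically closed of characteristic $p > 2$, and $\Gamma$ is a smooth connected affine curve over $k$.

\subsection{\'Etale covers of the affine line}

The next lemma uses two classical devices: collecting branch points by an additive polynomial, and removing tame ramification by Abhyankar's lemma. The idea of dominating one curve by an \'etale cover of another is taken from Bogomolov and Tschinkel \cite{BT}.

\begin{lemma}
  \label{lem:cover}
  There is a smooth connected affine curve $\Gamma'$ with a finite morphism $\Gamma' \to \Gamma$ and a finite \'etale morphism $\Gamma' \to \bA^1$.
\end{lemma}
\begin{proof}
  Let $\overline{\Gamma}$ be the smooth completion of $\Gamma$, and let $g$ be its genus. Choose an effective divisor $\Theta$ of degree at least $2g + 2$ whose support is $\overline{\Gamma} \setminus \Gamma$. By the Riemann--Roch theorem, $H^0(\overline{\Gamma}, \cO(\Theta))$ surjects onto $\cO_P/\mathfrak{m}_P^3$ for every $P \in \Gamma$. So the condition $f - f(P) \in \mathfrak{m}_P^3$ has codimension two for each $P$, and a general $f$ in this space satisfies it at no point of $\Gamma$. A general $f$ also has polar divisor exactly $\Theta$. Such an $f$ is a finite morphism $\Gamma \to \bA^1$ whose ramification indices are at most $2$. Since $p > 2$, it is separable.

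  Let $V \subset k$ be the additive subgroup generated by the finitely many critical values of $f$. It is finite. The polynomial $q(t) = \prod_{s \in V} (t - s)$ is additive and has non-zero constant derivative. Hence $h = q \circ f$ is finite, is unramified outside $h^{-1}(0)$, and has ramification indices at most $2$.

  Let $z$ be a square root of $h$, and let $\Gamma'$ be the normalization of $\Gamma$ in the field $k(\Gamma)(z)$. Both $\Gamma' \to \Gamma$ and $z : \Gamma' \to \bA^1$ are finite. We check that $z$ is unramified at each point $P'$ of $\Gamma'$. Let $P$ be its image in $\Gamma$.

  If $h(P) \ne 0$, then $\Gamma' \to \Gamma$ is unramified at $P'$ and $h$ is unramified at $P$. So $z^2$, and hence $z$, is unramified at $P'$. If $h$ vanishes to order $e \in \{1, 2\}$ at $P$, then $\Gamma' \to \Gamma$ has ramification index $2/e$ at $P'$. So $z$ has a simple zero at $P'$. Thus $z$ is \'etale.
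\end{proof}

\subsection{Comparison with the polynomial ring}

\begin{theorem}
  \label{thm:curves}
  The $k$-algebras $A = k[\Gamma]$ and $B = k[t]$ are separably equivalent. They are symmetrically separably equivalent if and only if $\omega_A$ has finite order in the Picard group of $\Gamma$.
\end{theorem}
\begin{proof}
  Let $O \subset O'$ be a finite extension of Dedekind domains. Then $O'$ and $O'/O$ are torsion-free over $O$, and hence projective. So $O \sd O'$ by Lemma~\ref{lem:division}~(1). By Noether normalization, this gives $B \sd A$. It also gives $A \sd A'$, where $A' = k[\Gamma']$ for the curve of Lemma~\ref{lem:cover}. Since $A'$ is finite \'etale over $B$, it is a projective separable $B$-algebra, and so $A' \mid A' \otimes_B A'$ as $A'$-bimodules. Thus $A' \sd B$, and the first assertion follows.

  We have $\omega_B \cong B$. If $\omega_A$ has finite order, then Theorem~\ref{thm:invertible}~(2) provides a symmetric separable equivalence. Conversely, let $(M, N)$ be a symmetric separable equivalence. By Theorem~\ref{thm:invertible}~(1), we have $\omega_A \otimes_A M \cong M$. Here $M$ is a projective $A$-module of some rank $s \ge 1$. Taking $s$-th exterior powers over $A$, we obtain $\omega_A^{\otimes s} \cong A$.
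\end{proof}

\begin{example}
  Suppose that $k$ is uncountable. Let $\overline{\Gamma}$ be a smooth projective curve of genus two with canonical divisor $\kappa$, and put $\Gamma = \overline{\Gamma} \setminus \{P\}$. The canonical class of $\Gamma$ is torsion if and only if $\kappa - 2P$ is a torsion point of the Jacobian of $\overline{\Gamma}$. The map $P \mapsto \kappa - 2P$ has finite fibres, and there are only countably many torsion points. Hence, for all but countably many $P$, the Dedekind domain $k[\Gamma]$ is separably equivalent to $k[t]$ but not symmetrically so.
\end{example}

\end{document}
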